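\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newenvironment{rema}{\begin{remark}\rm}{\end{remark}}
\newenvironment{proo}[1][Proof]
  {\par\noindent{\bf #1:}\ }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\bf\Large On the Chevalley morphism over arbitrary base}

\medskip

{\bf\Large schemes and the Bruhat decomposition}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
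{\bf Abstract}
\end{center}

Let $G$ be a split simple Chevalley group over any scheme. A theorem of Chaput
and Romagny says that the Chevalley morphism $\ft/W\to\fg/G$ is schematically
dominant, and is an isomorphism if $G$ is not a symplectic group. We give a short
proof. Among the functions on $G\times\fb$, where $\fb$ is a Borel subalgebra,
we characterize those that come from $\fg$ by two explicit relations. This
characterization needs checking only over algebraically closed fields, where it
follows from the Bruhat decomposition. A $W$-invariant function on $\ft$
satisfies both relations by definition.

\section{Introduction}

Fix a scheme $S$ and a split simple Chevalley group scheme $G$ over $S$, with a
maximal torus $T$ and Weyl group $W$. Write $\fg$ and $\ft$ for the Lie algebras
of $G$ and $T$, and $\fg/G$ and $\ft/W$ for the relative spectra of their sheaves
of invariant functions. Restriction of functions from $\fg$ to $\ft$ defines the
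{\em Chevalley morphism} $\pi:\ft/W\to\fg/G$.

Over the complex numbers, $\pi$ is an isomorphism by Chevalley's restriction
theorem. Springer and Steinberg \cite[II.3.17$'$]{SS} treated adjoint groups over
algebraically closed fields of any characteristic. Their argument applies whenever
the differentials of the roots are nonzero (see Jantzen \cite[p.~83]{Ja} and
Totaro \cite{To}). The result over a general base is due to Chaput and Romagny
\cite{CR}, and the purpose of this paper is to simplify its proof:

\bigskip

\noindent{\bf Theorem 1}
{\em For every scheme $S$ and every split simple Chevalley group scheme $G$ over
$S$, the morphism $\pi:\ft/W\to\fg/G$ is schematically dominant. If $G$ is not one
of the groups $Sp_{2n}$, $n\geq1$, then $\pi$ is an isomorphism.}

\bigskip

Invariants do not commute with base change, so this is not a formal consequence of
the case of fields. The proof in \cite{CR} constructs a $W$-torsor over the regular
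semisimple locus of $\fg$, descends a function along it, and studies the poles of
the resulting relative meromorphic function. Bouthier and \v{C}esnavi\v{c}ius
\cite[\S4.1]{BC} gave a shorter proof, valid for all root-smooth reductive groups.
They start from the same torsor, and extend the action of $W$ to the locus where
the Grothendieck alteration $\widetilde\fg\to\fg$ is finite.

Here all the geometry is done on points with values in an algebraically closed
field. We deduce theorem~1 from a statement about arbitrary functions on $\fg$,
which does reduce to that case. Let $B\supset T$ be a Borel subgroup with Lie
algebra $\fb$, let $n_w$ represent $w\in W$, and write $g.x$ for the adjoint
action. We prove the following (proposition~\ref{prop_relations}):

\bigskip

\noindent{\bf Theorem 2}
{\em Let $G$ be a split simple Chevalley group over $\Z$, other than $Sp_{2n}$,
and let $A$ be a ring. A function $P\in A[G\times\fb]$ has the form
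$P(g,y)=F(g.y)$ with $F\in A[\fg]$ if and only if
$$
P(gb,y)=P(g,b.y)\qquad\mbox{and}\qquad P(gn_w,z)=P(g,n_w.z)
$$
for all $w\in W$, identically in $g\in G$, $b\in B$, $y\in\fb$ and
$z\in\fb\cap n_w^{-1}.\fb$. The function $F$ is then unique.}

\bigskip

If $f\in A[\ft]^W$ and $\bar y$ is the component of $y$ in $\ft$, then
$P(g,y)=f(\bar y)$ satisfies these relations, and $F$ is the required extension of
$f$. The proof involves no torsor, no relative divisor and no quotient scheme
over the base. The dominance of $\pi$ is obtained for all groups at once,
including $Sp_{2n}$.

The work closest in method is Shi's paper \cite{Sh} on the Harish-Chandra
isomorphism and the {\em coadjoint} restriction theorem over rings. We take from
it the idea of applying a fibrewise exactness criterion to a complex of functions
before passing to invariants. Shi also descends functions that are constant on
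fibres, and compares the points of a fibre using the Bruhat decomposition
\cite[lemmas 3.3, 3.4 and proposition 3.5]{Sh}. That argument passes through the
incidence schemes of the minimal parabolic subgroups, joins two points by a chain
given by a reduced word, and ends with a computation of invariants in semisimple
rank one over an arbitrary ring. Our contribution is the choice of the relations
in theorem~2, which removes these three steps: the second relation is the
$W$-invariance of $f$ itself. The subspaces $\fb\cap n_w^{-1}.\fb$ are familiar
from the stratification of the Steinberg variety. The auxiliary lemmas below are
all known, and we include their proofs.

The paper is organized as follows. The rest of this section fixes notations and
explains why $Sp_{2n}$ is exceptional. Section~\ref{section_general} contains two
general lemmas, one on abelian groups and one on varieties. Theorems~1 and~2 are
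proved in section~\ref{section_chevalley}.

\tableofcontents

\subsection{General notations}

Rings are assumed commutative and unital. For an affine $\Z$-scheme $X$ and a
ring $A$, we put $A[X]=\Z[X]\otimes A$. If $X$ is smooth over $\Z$, the abelian
group $\Z[X]$ is torsion-free. A free $\Z$-module of finite rank is also regarded
as an affine space over $\Z$. An identity between functions with coefficients in
$A$, such as the identity $F(g.x)=F(x)$ defining $A[\fg]^G$, is required to hold
on points with values in every $A$-algebra.

\subsection{Notations on Chevalley groups}

Unless stated otherwise, $G$ is from now on a split reductive group scheme over
$\Z$; see \cite[\S5.1]{Co} for the basic structure theory. We fix a split maximal
torus $T$, with character group $M$, root system $R\subset M$ and Weyl group $W$.
We fix also a Borel subgroup $B=TU$ with unipotent radical $U$, and a
representative $n_w\in N_G(T)(\Z)$ of each $w\in W$. Choosing generators
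$e_\alpha$ of the root spaces, we have
$$
\fg=\ft\oplus\bigoplus_{\alpha\in R}\Z e_\alpha\,,\qquad
\fb=\ft\oplus\bigoplus_{\alpha>0}\Z e_\alpha\,.
$$
Since $n_w$ permutes the root spaces, the intersection $\fb\cap n_w^{-1}.\fb$ is,
over any ring, the coordinate subspace
$$
\fb_w=\ft\oplus\bigoplus_{\alpha>0,\ w\alpha>0}\Z e_\alpha\,.
$$
Let $x\mapsto\bar x$ be the projection $\fg\to\ft$ along the root spaces. Then
\begin{equation}\label{eq_projection}
\bar{b.y}=\bar y\quad(b\in B,\ y\in\fb)\qquad\mbox{and}\qquad
\bar{n_w.x}=w.\bar x\quad(x\in\fg).
\end{equation}
The first identity holds because $\fb\to\ft$ is the differential of the
homomorphism from $B$ to the commutative group $T$. The second holds because $n_w$
preserves both $\ft$ and the sum of the root spaces.

\subsection{Primitive roots}

We call a root {\em primitive} if it lies in $pM$ for no prime $p$. The differential
of a primitive root $\alpha$ is nonzero over every field $k$, since it is the
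element $\alpha\otimes1$ of $\ft_k^\vee=M\otimes k$. The following observation is
the one made in \cite[\S1.3]{CR}.

\begin{lemm}\label{lemm_primitive}
If $G$ is simple and has a root which is not primitive, then $G\simeq Sp_{2n}$ for
some $n\geq1$.
\end{lemm}

\begin{proo}
Let $\alpha=p\lambda$ with $\lambda\in M$. After applying an element of $W$, we may
suppose that $\alpha$ is a simple root. All the Cartan integers
$\langle\alpha,\beta^\vee\rangle$ are divisible by $p$, and $\beta=\alpha$ gives
$p=2$. So $\langle\alpha,\beta^\vee\rangle=-2$ for each neighbour $\beta$ of
$\alpha$ in the Dynkin diagram: every edge at $\alpha$ is double, with $\alpha$ as
its long end. Among connected diagrams, this happens only for the long simple root
$\alpha=2\epsilon_n$ of $C_n$ (we include $C_1=A_1$ and $C_2=B_2$). In that case the
root lattice has index $2$ in the weight lattice and does not contain
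$\lambda=\epsilon_n$. Hence $M$ is the weight lattice, and $G\simeq Sp_{2n}$.
\end{proo}

\section{On base change and descent of functions}\label{section_general}

\subsection{Torsion-free abelian groups}

The following standard criterion (compare \cite[lemma 2.1]{Sh}) is our only means
of passing from fields to rings.

\begin{lemm}\label{lemm_groups}
Let $u:E\to E'$ be a homomorphism of torsion-free abelian groups such that
$u\otimes k$ is injective for every algebraically closed field $k$. Then
$\coker(u)$ is torsion-free, and $u\otimes A$ is injective for every ring $A$.
\end{lemm}

\begin{proo}
The maps $u\otimes\Q$ and $u\otimes\F_p$ are injective, because they become so
after a field extension. As $E$ is torsion-free, $u$ is injective. Suppose that
$u(x)=px'$ with $p$ prime. Injectivity modulo $p$ gives $x=px_1$ with $x_1\in E$,
and then $x'=u(x_1)$ because $E'$ is torsion-free. Thus $\coker(u)$ is
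torsion-free, hence flat over $\Z$. The sequence $0\to E\to E'\to\coker(u)\to0$
therefore stays exact after tensoring with $A$.
\end{proo}

\subsection{Functions that are constant on fibres}

We use two textbook facts about a dominant morphism $X'\to X$ of irreducible
varieties over an algebraically closed field $k$. If it is injective, the extension
$k(X')/k(X)$ is finite and purely inseparable \cite[theorem 4.6]{Hu}. If $X'$ and
$X$ are smooth and the differential is surjective at some point, this extension is
separable \cite[theorem 5.5]{Hu}. The second half of the next proof is the
argument of Springer and Steinberg \cite[II.3.17$'$]{SS}.

\begin{lemm}\label{lemm_fibres}
Let $k$ be an algebraically closed field, $Y$ a smooth irreducible affine
$k$-variety and $V$ an affine space over $k$. Let $\psi:Y\to V$ be a surjective
morphism whose differential is surjective at some point. If $P\in k[Y]$ is constant
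on each fibre of $Y(k)\to V(k)$, then $P\in\psi^*k[V]$.
\end{lemm}

\begin{proo}
Regard $k[V]$ as a subring of $k[Y]$. The image of
$(\psi,P):Y\to V\times\mathbb A^1$ is irreducible and constructible, so it contains
a dense open subset $\Gamma$ of its closure. The function field of $\Gamma$ is
$k(V)(P)$. The projection $\Gamma\to V$ is dominant, and it is injective by the
assumption on $P$. Hence $P$ is purely inseparable over $k(V)$. As $k(Y)/k(V)$ is
separable, we get $P\in k(V)$.

Write $P=a/c$ with $a,c\in k[V]$ coprime. Since $a=cP$ on $Y$ and $\psi$ is
surjective, $a$ vanishes at every zero of $c$ in $V$. By the Nullstellensatz, each
irreducible factor of $c$ divides $a$. So $c$ is constant.
\end{proo}

\section{The Chevalley morphism}\label{section_chevalley}

In \ref{subsection_relations} we describe the pullback of functions along the
morphism
$$
\varphi:G\times\fb\to\fg\,,\qquad (g,y)\mapsto g.y\,.
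$$
Its injectivity gives the dominance of $\pi$ (\ref{subsection_dominant}), and the
description of its image gives the isomorphism (\ref{subsection_iso}).

\subsection{Functions on $\fg$ as functions on $G\times\fb$}
\label{subsection_relations}

The first part of the next lemma is a theorem of Grothendieck
\cite[proposition 14.25]{Bo}, of which we recall the classical proof.

\begin{lemm}\label{lemm_phi}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item[\rm(1)] The morphism $\varphi_k$ is surjective.
\item[\rm(2)] If $d\alpha\neq0$ on $\ft_k$ for every root $\alpha$, then the
differential of $\varphi_k$ is surjective at some point.
\end{enumerate}
\end{lemm}

\begin{proo}
We work over $k$ and omit it from the notation.

(1) The image of $\varphi$ is closed, because it is the projection of the closed
subset $\{(gB,x):g^{-1}.x\in\fb\}$ of $G/B\times\fg$ and $G/B$ is complete. Let $e$
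be the sum of the $e_\alpha$ over the simple roots $\alpha$. Suppose that $g.y=e$
with $y\in\fb$, and use the Bruhat decomposition to write $g=vn_wb$ with $v\in U$
and $b\in B$. Then $v^{-1}.e\in n_w.\fb$. But $v^{-1}.e-e$ is a combination of root
vectors of height at least $2$. So $w^{-1}\alpha>0$ for every simple root $\alpha$,
whence $w=1$ and $g\in B$. The fibre over $e$ is thus $\{(b,b^{-1}.e):b\in B\}$. By
the theorem on the dimension of fibres, the image of $\varphi$ has dimension at
least $\dim(G\times\fb)-\dim B=\dim\fg$, so it is all of $\fg$.

(2) Choose $t\in\ft$ outside the hyperplanes $d\alpha=0$. The differential of
$\varphi$ at $(1,t)$ is $(x,y)\mapsto[x,t]+y$. Its image contains $\fb$ and all the
vectors $[e_\alpha,t]=-d\alpha(t)e_\alpha$.
\end{proo}

In view of lemma~\ref{lemm_primitive}, the following proposition contains
theorem~2.

\begin{prop}\label{prop_relations}
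Let $A$ be a ring.
\begin{enumerate}
\item[\rm(1)] The map $\varphi^*:A[\fg]\to A[G\times\fb]$ is injective.
\item[\rm(2)] If all roots are primitive, its image consists of the functions $P$
such that
\begin{align}
P(gb,y)&=P(g,b.y) &&\mbox{on } G\times B\times\fb, \label{eq_B}\\
P(gn_w,z)&=P(g,n_w.z) &&\mbox{on } G\times\fb_w, \mbox{ for all } w\in W.
\label{eq_W}
\end{align}
\end{enumerate}
\end{prop}

\begin{proo}
(1) If $A$ is an algebraically closed field, this follows from
lemma~\ref{lemm_phi}~(1). Lemma~\ref{lemm_groups} then gives it for all $A$, and
shows also that
$$
C=\Z[G\times\fb]\,/\,\varphi^*\Z[\fg]
$$
is torsion-free.

(2) A function of the form $F(g.y)$ satisfies (\ref{eq_B}) and (\ref{eq_W}). Taking
the difference of the two sides of each relation therefore defines a homomorphism
of torsion-free abelian groups
$$
u:C\longrightarrow
\Z[G\times B\times\fb]\ \oplus\ \bigoplus_{w\in W}\Z[G\times\fb_w]\,.
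$$
Since $C\otimes A=A[G\times\fb]/\varphi^*A[\fg]$, our assertion says exactly that
$u\otimes A$ is injective. By lemma~\ref{lemm_groups} again, we may assume that $A$
is an algebraically closed field $k$.

Let $P\in k[G\times\fb]$ satisfy the relations, and let $(g,y)$ and $(g',y')$ be
$k$-points with $g.y=g'.y'$. By the Bruhat decomposition, $g'=gb\,n_wb'$ for some
$b,b'\in B(k)$ and $w\in W$. Put $z=b'.y'$. Both $z$ and $n_w.z=b^{-1}.y$ lie in
$\fb(k)$, so $z\in\fb_w(k)$. Applying (\ref{eq_B}), (\ref{eq_W}) and (\ref{eq_B})
in turn, we find
$$
P(g',y')=P(gb\,n_w,z)=P(gb,n_w.z)=P(g,y)\,.
$$
Thus $P$ is constant on the fibres of $\varphi_k$. By lemmas~\ref{lemm_phi}
and~\ref{lemm_fibres}, it belongs to $\varphi^*k[\fg]$.
\end{proo}

\subsection{The Chevalley morphism is dominant for every group}
\label{subsection_dominant}

\begin{theo}\label{theo_dominant}
For every ring $A$, the restriction map $A[\fg]^G\to A[\ft]^W$ is injective.
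\end{theo}

\begin{proo}
Let $\mu:\mathbb G_m\to T$ be the sum of the positive coroots, so that
$m_\alpha=\langle\alpha,\mu\rangle>0$ for all $\alpha>0$. Let
$y=\bar y+\sum_{\alpha>0}y_\alpha e_\alpha$ be the universal point of $\fb$. For
$F\in A[\fg]^G$, we have in $A[\fb][s,s^{-1}]$ the identity
$$
F(y)=F(\mu(s).y)=F\Big(\bar y+\sum_{\alpha>0}s^{m_\alpha}y_\alpha e_\alpha\Big).
$$
Comparing the coefficients of $s^0$ gives $F(y)=F(\bar y)$, and hence
$F(g.y)=F(\bar y)$ on $G\times\fb$. If $F$ restricts to zero on $\ft$, it follows
that $\varphi^*F=0$, and $F=0$ by proposition~\ref{prop_relations}~(1).
\end{proo}

\subsection{The Chevalley morphism is an isomorphism when the roots are primitive}
\label{subsection_iso}

\begin{theo}\label{theo_iso}
Assume that all roots of $G$ are primitive. Then for every ring $A$, the
restriction map $A[\fg]^G\to A[\ft]^W$ is bijective.
\end{theo}

\begin{proo}
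Only surjectivity remains. Let $f\in A[\ft]^W$ and put $P(g,y)=f(\bar y)$. By
(\ref{eq_projection}), relation (\ref{eq_B}) reads $f(\bar y)=f(\bar y)$ and
relation (\ref{eq_W}) reads $f(\bar z)=f(w.\bar z)$. Both hold, so
proposition~\ref{prop_relations}~(2) provides $F\in A[\fg]$ such that
$$
F(g.y)=f(\bar y)\qquad\mbox{on } G\times\fb\,.
$$
Taking $g=1$ and $y\in\ft$ shows that $F$ restricts to $f$. Let $A'$ be an
$A$-algebra and $h\in G(A')$. The elements $F(h.x)$ and $F(x)$ of $A'[\fg]$ both
pull back under $\varphi$ to $f(\bar y)$. They are equal by
proposition~\ref{prop_relations}~(1) for the ring $A'$, so $F$ is invariant.
\end{proo}

\begin{proo}[Proof of theorem 1]
A split simple Chevalley group over $S$ has the form $G_S$, with $G$ split simple
over $\Z$. Invariants are defined by kernels, so their formation commutes with flat
base change, and both assertions are local for the \'etale topology of $S$. Any two
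maximal tori of $G_S$ are conjugate \'etale locally \cite[theorem 3.2.6]{Co}. We
may therefore assume that $S=\Spec(A)$ and that the torus is $T_S$. Then $\pi$ is
given by the restriction map $A[\fg]^G\to A[\ft]^W$. This map is injective by
theorem~\ref{theo_dominant}, which means that $\pi$ is schematically dominant. If
$G$ is not one of the groups $Sp_{2n}$, it is bijective by
lemma~\ref{lemm_primitive} and theorem~\ref{theo_iso}.
\end{proo}

\begin{rema}
The assumption on the roots served only to make $\varphi_k$ separable, and this
explains the exception found in \cite{CR}. Take $G=SL_2$ and $A=\F_2$, and write
the elements of $\fg$ as
$\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$. The function $f=a$ on
$\ft$ is $W$-invariant, and $P(g,y)=f(\bar y)$ satisfies (\ref{eq_B}) and
(\ref{eq_W}). But $P^2=\varphi^*(a^2+bc)$, and $a^2+bc$ is not a square in
$\F_2[\fg]$.
\end{rema}

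\begin{rema}
If $2$ is invertible in $A$, no assumption on the roots is needed in
proposition~\ref{prop_relations}~(2) or theorem~\ref{theo_iso}. Indeed, we can apply
lemma~\ref{lemm_groups} to $u\otimes\Z[1/2]$ instead of $u$. Only fields of
characteristic different from $2$ then have to be considered, and over these
$d\alpha\neq0$ because $\langle\alpha,\alpha^\vee\rangle=2$. Since reductive group
schemes split \'etale locally, the proof thus also covers the root-smooth groups
of \cite[\S4.1]{BC}.
\end{rema}

\begin{thebibliography}{BC}

\bibitem[Bo]{Bo} A.~Borel, {\em Linear algebraic groups}, second edition, Graduate
Texts in Mathematics 126, Springer, 1991.

\bibitem[B\v{C}]{BC} A.~Bouthier, K.~\v{C}esnavi\v{c}ius, {\em Torsors on loop
groups and the Hitchin fibration}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 55 (2022);
arXiv:1908.07480.

\bibitem[CR]{CR} P.-E.~Chaput, M.~Romagny, {\em On the adjoint quotient of
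Chevalley groups over arbitrary base schemes}, J. Inst. Math. Jussieu 9 (2010),
673--704; arXiv:0805.2140.

\bibitem[Co]{Co} B.~Conrad, {\em Reductive group schemes}, in Autour des sch\'emas
en groupes, vol.~I, Panoramas et Synth\`eses 42/43, Soc. Math. France, 2014.

\bibitem[Hu]{Hu} J.~E.~Humphreys, {\em Linear algebraic groups}, Graduate Texts in
Mathematics 21, Springer, 1975.

\bibitem[Ja]{Ja} J.~C.~Jantzen, {\em Nilpotent orbits in representation theory}, in
Lie theory, Progress in Mathematics 228, Birkh\"auser, 2004.

\bibitem[Sh]{Sh} Y.~Shi, {\em Harish-Chandra isomorphism over arbitrary base
rings}, preprint, 2026; arXiv:2611.26401.

\bibitem[SS]{SS} T.~A.~Springer, R.~Steinberg, {\em Conjugacy classes}, in Seminar
on algebraic groups and related finite groups, Lecture Notes in Mathematics 131,
Springer, 1970.

\bibitem[To]{To} B.~Totaro, {\em Hodge theory of classifying stacks}, Duke Math. J.
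167 (2018); arXiv:1703.03545.

\end{thebibliography}

\end{document}
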